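\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Finite Bandits with Hidden Covariates:\\ Pair Matching with Many Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent may test $T$ pairs of individuals, each pair at most once, and wants to find as many matches as possible. Individuals carry one of $K$ hidden labels. A pair matches with probability $p$ if its labels agree, and with probability $q<p$ otherwise. Giraud, Issartel, Leh\'ericy and Lerasle solved the case $K=2$ and made two conjectures for general $K$, one statistical and one computational. We prove the statistical conjecture for sparse networks: with $s=(p-q)^2/p$, the optimal regret is of order $T\wedge\big((K\log K/s)^2+K\sqrt T/s\big)$. For all other $q<p\le 1/2$, this rate is correct within a factor of order $\log K$. The main step is a lower bound, valid for fully adaptive strategies, on the budget needed to find a single community. We also disprove the computational conjecture. It predicted, from the Kesten--Stigum threshold, that efficient strategies have linear regret until $T$ is of order $K^4/s^2$. We give a nearly linear-time strategy that needs only $K^3\log^2K/s^2$.
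\end{abstract}

\section{Introduction}
\subsection{Motivations}

When no action can be repeated, an agent learns only through what different actions have in common. In the finite continuum-armed bandit of Gaucher \cite{Gaucher}, this is an observed covariate, and the agent knows from the start which actions resemble each other.

One of the applications motivating that model is pair matching, where an action is a pair of individuals: two proteins that may interact, or two users who may get along. In this application the relevant covariates, such as the function of a protein or the tastes of a user, are often not observed. The agent must then find out which actions are similar from the rewards themselves. The basic model for this situation was introduced by Giraud, Issartel, Leh\'ericy and Lerasle \cite{GILL}.

\medskip
\noindent\textbf{The pair-matching problem with $K$ communities:} Each individual, or node, $v\in\mathbb N$ has a hidden label $Z_v\in\{1,\dots,K\}$. A pair $uv$ is \emph{good} if $Z_u=Z_v$, and \emph{bad} otherwise. At each time $t\le T$, the agent queries a pair that she has not queried before. She receives a Bernoulli reward, with mean $p$ if the pair is good and $q<p$ if it is bad. Rewards are independent given the labels, and a reward of $1$ is called a \emph{match}. The agent wants to collect as many matches as possible.
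\medskip

The number $K$ measures how rich the hidden covariate is. We determine how the cost of learning grows with it.

\subsection{Related work}

For $K=2$ and bounded $p/q$, the authors of \cite{GILL} prove that the optimal number of bad queries is of order $T\wedge\sqrt T/s$, and attain it in polynomial time. Their strategy clusters a small set of nodes, screens further nodes against it, and pairs the selected nodes. We keep this architecture. For $K>2$, they propose the two conjectures recalled in Section \ref{sec:prel}. To our knowledge, both were open.

These conjectures come from the theory of the fully observed stochastic block model. There, communities can be partially recovered once the number of nodes reaches the order $K\log K/s$ \cite{AS,BMNN}. Efficient recovery is believed to require the Kesten--Stigum size $K^2/s$ \cite{DKMZ}, unless $K$ exceeds the square root of the number of nodes \cite{CMSW}. Impossibility results in this setting rely on the second moment method \cite{BMNN}, or on a coupling with a broadcast process on a tree \cite{MNS}. Both use that the observed pairs are chosen independently of the labels, which fails for an adaptive agent.

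Adaptive queries have also been studied for recovering all the labels \cite{YP,BMOT}, and for finding one planted clique or dense subgraph \cite{RS,HMP}. For a clique containing a fraction $1/K$ of the nodes, the lower bound of order $K^2$ in \cite{RS} comes from showing that no planted pair is ever queried, and it leaves a logarithmic gap. In our problem, even a blind agent queries a good pair once in $K$ attempts. A cubic cost similar to that of our efficient strategy appears in sublinear-time algorithms for planted clique \cite{MAC}. These algorithms use degrees, which carry no information on the labels here.

\subsection{Contribution and outline}

Section \ref{sec:setup} states our assumptions and the conjectures. In Section \ref{sec:upper}, we show that the conjectured statistical rate is attained for all parameters. We then give an efficient strategy that beats the conjectured computational limit by a factor of order $K/\log^2K$. Section \ref{sec:lower} contains two lower bounds. The first holds for all parameters and is within a factor of order $\log K$ of the upper bound. The second, Theorem \ref{thm:main}, is our main result. It removes this factor for sparse networks, and so proves the statistical conjecture in that regime. Section \ref{sec:disc} lists what remains open. Complete proofs are in the Appendix.

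\section{Problem set-up}\label{sec:setup}
\subsection{Preliminary discussion}\label{sec:prel}

An oracle knowing the labels queries only good pairs, and each bad query loses $p-q$ in expectation. Following \cite{GILL}, we drop this factor and define the regret of a strategy as
\[
R_T=\EE\big[\text{number of bad pairs among the first $T$ queries}\big].
\]
We write $R_T^*$ for its infimum over all randomised strategies, which may depend on $T,K,p,q$. The information carried by one query is measured by
\[
s=\frac{(p-q)^2}{p}.
\]

The agent faces two costs. First, since pairs cannot be repeated, she needs about $\sqrt T$ nodes of one community. Even with the help of known members, each new member requires rejecting about $K$ candidates, at about $1/s$ queries each. This costs $K\sqrt T/s$. Second, she must find the first members with no help at all. If she does so by querying all pairs in a set of nodes, the thresholds quoted above give a cost of $(K\log K/s)^2$, or $(K^2/s)^2$ in polynomial time. This reasoning led to the following conjectures in \cite{GILL}, where $R_T^{\mathrm{poly}}$ is the best regret achievable in polynomial time:
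\begin{align}
R_T^*&\asymp T\wedge\Big(\Big(\frac{K\log K}{s}\Big)^2+\frac{K\sqrt T}{s}\Big),\label{eq:conj1}\\
R_T^{\mathrm{poly}}&\asymp T\wedge\Big(\Big(\frac{K^2}{s}\Big)^2+\frac{K\sqrt T}{s}\Big).\label{eq:conj2}
\end{align}
That paper takes $p/q$ bounded, in which case its signal parameter equals $s$ up to a constant. The question behind both conjectures is whether adaptivity helps to find the first members.

\subsection{Assumptions on the covariates and the rewards}

The first assumption is in force throughout.

\begin{hyp}\label{hyp:iid}
The labels are independent and uniform on $\{1,\dots,K\}$, with $K\ge2$, and $0<q<p\le1/2$.
\end{hyp}

The model of \cite{GILL} has $n$ nodes in balanced communities, and strategies that are invariant under renaming the nodes. A strategy touches at most $2T$ nodes, whose labels are then within total variation distance $2T^2/n$ of independent labels. Our bounds therefore hold in that model when $n$ is large enough.

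Some results use the following assumptions.

\begin{hyp}[Fixed contrast]\label{hyp:rho}
$p=\rho q$ for a constant $\rho>1$.
\end{hyp}

\begin{hyp}[Sparsity]\label{hyp:sparse}
$p\le K^{-14}$.
\end{hyp}

Under Assumption \ref{hyp:rho}, $s=(1-1/\rho)^2p$. The two assumptions cover the classical sparse regime, in which $K$ and $p/q$ are fixed and $p\to0$. We have not optimised the exponent $14$. Below, $C$ denotes an absolute constant, while $C_\rho$, $c_\rho$ and $K_\rho$ denote positive constants depending only on $\rho$.

\section{CRM: the Core, Recruit and Match algorithm}\label{sec:upper}
\subsection{Algorithm}

If $s\sqrt T<K$, the bounds of this section exceed $T$ and hold for any strategy. We therefore assume that $\theta:=s\sqrt T/K\ge1$. We set
\[
r=\Big\lceil \frac{C_0\log(K\theta)}{s}\Big\rceil,\qquad n_0=\Big\lceil\frac{100}{s}\Big\rceil,\qquad n_1=\Big\lceil \frac{12K^2p\log(K\theta)}{s^2}\Big\rceil,
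\]
where $C_0$ is a large absolute constant. A node is \emph{fresh} if it has not been queried yet.

\begin{algorithm}[h]
\caption{Core, Recruit and Match (CRM), interrupted after $T$ queries}
\begin{algorithmic}
\STATE \textbf{Step 1.} Build a set $A_0$ of $r$ nodes by one of two methods.
\STATE \quad\emph{Exhaustive search.} Query all pairs among $Kr$ nodes. Keep the $r$ nodes that span the most matches.
\STATE \quad\emph{Seeded search.} Query one node against fresh nodes until $n_1$ of them match it. Query $4Kr$ fresh candidates against these $n_1$ nodes. Keep the $r$ candidates with the most matches.
\STATE \textbf{Step 2.} Let $A_1=\textsc{Recruit}(A_0,r)$.
\STATE \textbf{Step 3.} Let $A_2=\textsc{Recruit}(A_1,\lceil\sqrt{2T}\rceil+1)$.
\STATE \textbf{Step 4.} Query the pairs of nodes of $A_2$.
\STATE \textbf{Subroutine} $\textsc{Recruit}(A,n)$. Query a fresh candidate against the $r$ nodes of $A$, in uniformly random order. After $n_0,2n_0,4n_0,\dots$ queries, and after the last one, reject it if its average reward is below $(p+q)/2$. Accept it if it is never rejected. Repeat until $n$ candidates are accepted, and return them.
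\end{algorithmic}
\end{algorithm}

The seeded search rests on a simple observation. In the whole population all communities have the same size, so counting the matches of a node says nothing about its label. Among the matches of a fixed node, however, one community is over-represented by a factor $p/q$. Counting matches against \emph{this} set is informative. Passing to the neighbourhood of a vertex is a classical device for planted cliques \cite{AKS}, where it gains a constant factor. Here it breaks the symmetry between communities, and gains almost a factor $K$.

\subsection{Bounding the cost of finding and growing a core}

A set of $r$ nodes is a \emph{core} if at least $0.9r$ of them share a label. Nodes with any other label are then called \emph{outsiders}.

\begin{lem}\label{lem:core}
With either method, $A_0$ is a core with probability at least $1-C/\theta$. The exhaustive search makes at most $K^2r^2$ queries. Under Assumption \ref{hyp:rho}, the seeded search makes at most $C_\rho K^3\log^2(K\theta)/s^2$ queries in expectation.
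\end{lem}

\begin{lem}\label{lem:recruit}
Let $A$ be a core containing $w$ outsiders. Each node returned by \textsc{Recruit}$(A,n)$ is an outsider with probability at most $2/\theta$, and the expected number of bad queries is at most $n(4Kn_0+2w)$.
\end{lem}

Step 2 purifies the core, so that the term in $w$ is negligible in Step 3.

\subsection{Upper bounds on the regret of CRM}

\begin{thm}\label{thm:upper}
With the exhaustive search, CRM satisfies
\[
R_T\le C\Big(\frac{K^2\log^2K}{s^2}+\frac{K\sqrt T}{s}\Big).
\]
\end{thm}

\begin{thm}\label{thm:poly}
With the seeded search, CRM uses $O(T\log T)$ operations. Under Assumption \ref{hyp:rho}, it satisfies
\[
R_T\le C_\rho\Big(\frac{K^3\log^2K}{s^2}+\frac{K\sqrt T}{s}\Big).
\]
\end{thm}

For $T=\lceil K^4/s^2\rceil$, Conjecture \eqref{eq:conj2} predicts a regret of order $T$, whereas Theorem \ref{thm:poly} gives $C_\rho T\log^2K/K$.

\begin{cor}
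Conjecture \eqref{eq:conj2} is false, for every fixed value of $p/q>1$.
\end{cor}

This does not contradict the Kesten--Stigum conjecture for fully observed graphs. The seeded search visits many more than $K^2/s$ nodes, but queries few of the pairs between them.

\section{Lower bounds}\label{sec:lower}

The first bound shows that the cost of recruiting cannot be avoided.

\begin{thm}\label{thm:easy}
For all $T\ge1$, $\displaystyle R_T^*\ge\frac1{600}\Big(T\wedge\frac{K\sqrt T}{s}\Big)$.
\end{thm}

Since $T\wedge(K\log K/s)^2\le K\log K\sqrt T/s$, Theorems \ref{thm:upper} and \ref{thm:easy} establish \eqref{eq:conj1} within a factor of order $\log K$, for all parameters. They establish it up to constants when $T\le K^2/s^2$ or $T\ge K^2\log^4K/s^2$.

The proof of Theorem \ref{thm:easy} bounds the cost of classifying one node when all other labels are known. Such an argument cannot see the cost of finding the first members, which is the subject of our main theorem.

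\begin{thm}\label{thm:main}
Under Assumptions \ref{hyp:rho} and \ref{hyp:sparse}, if $K\ge K_\rho$, then every strategy makes in expectation at most $K^{5/4}/p^2$ good queries among its first $\lfloor c_\rho(K\log K/p)^2\rfloor$ queries.
\end{thm}

\begin{proof}[Sketch of proof]
Only a fraction $2p$ of the queries carry information. They form a graph with few short cycles, whatever the strategy. We want to show that the posterior law of almost every label stays within a constant factor of uniform, even given the labels three steps away. On a tree with degrees below $c_\rho K\log K$, this is a non-reconstruction statement of the kind proved in \cite{Sly}. Here the agent shapes the graph after seeing the rewards, which creates three difficulties.

First, she can create high degrees. Her budget allows few high-degree nodes, and very few nodes can have many high-degree neighbours. We set the latter aside. For the other nodes, we choose which labels to condition on according to the degrees.

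Second, the contributions of different neighbours to a posterior are dependent. We show that they are martingales in a suitable filtration, and that only one of them moves at a time. This is enough for them to cancel.

Third, she can concentrate her queries on the rare nodes whose labels she has learnt, and try to learn more labels from them. We show that, barring a rare accident, a label can be learnt only if the node has at least $24$ neighbours for which our control has already failed. A large set of such failures would span more informative queries than the sparsity of the graph permits.
\end{proof}

\begin{cor}\label{cor:rate}
Under Assumptions \ref{hyp:rho} and \ref{hyp:sparse}, Conjecture \eqref{eq:conj1} holds for all $K\ge2$ and $T\ge1$, with constants depending only on $\rho$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}. If $K<K_\rho$ or $T\le2K^2/p^2$, the lower bound follows from Theorem \ref{thm:easy}. Otherwise, let $T_0=\lfloor c_\rho(K\log K/p)^2\rfloor$, and increase $K_\rho$ so that $T_0\ge2K^2/p^2$. Theorem \ref{thm:main} gives $R_T^*\ge(T\wedge T_0)-K^{5/4}/p^2\ge(T\wedge T_0)/2$. It remains to average this bound with that of Theorem \ref{thm:easy}.
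\end{proof}

\section{Discussion}\label{sec:disc}

In sparse networks, adaptivity does not change the order of the budget needed to find a community: querying all pairs among $K\log K/s$ nodes is optimal up to a constant. It does help efficient strategies, which can start to learn at a budget $K^3\log^2K/s^2$, well below the Kesten--Stigum prediction.

Two questions remain open. When the network is dense, or when $p/q\to1$, our bounds differ by up to a factor of order $\log K$ in the window $K^2/s^2<T<K^2\log^4K/s^2$. We also prove no computational lower bound, so we do not know whether an efficient strategy can do substantially better than $K^3/s^2$.

\section*{Broader impact}
This work is theoretical. The strategies above spend most of their budget on a single community. This suits a search for molecular interactions, but a service matching people would need further constraints to serve every group.

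\newpage
\appendix
\section*{Appendix}

Section \ref{app:upper} proves the upper bounds, and Sections \ref{app:easy} and \ref{app:main} prove the lower bounds. All lemmas are proved in Section \ref{app:aux}. We use two standard inequalities.

Let $S$ be a sum of $n$ independent Bernoulli variables with parameters at most $p$. For $0<\delta\le p$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\PP(|S-\EE S|\ge n\delta)\le2e^{-n\delta^2/(3p)}.
\end{equation}
This remains true if the parameters are drawn without replacement from a list. Indeed, the moment generating function is then at most the one obtained with replacement \cite[Theorem 4]{Hoeffding}.

Let $S$ be a sum of at most $n$ variables in $[0,1]$, each with mean at most $\epsilon$ given the previous ones. For $k>0$, Chernoff's method gives
\begin{equation}\label{eq:chern}
\PP(S\ge k)\le(en\epsilon/k)^k.
\end{equation}

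\section{Proof of Theorems \ref{thm:upper} and \ref{thm:poly}}\label{app:upper}

We let the algorithm run without interruption, and charge a regret $T$ as soon as $A_0$ fails to be a core or $A_1$ contains more than $0.1r$ outsiders. Suppose that $A_0$ is a core. By Lemma \ref{lem:recruit}, $A_1$ contains at most $2r/\theta$ outsiders in expectation, hence more than $0.1r$ with probability at most $20/\theta$. With Lemma \ref{lem:core}, failures cost at most $CT/\theta=CK\sqrt T/s$ in expectation.

Let $n=\lceil\sqrt{2T}\rceil+1$, so that $A_2$ contains at least $T$ pairs. By Lemma \ref{lem:recruit}, the expected numbers of bad queries in Steps 2, 3 and 4 are at most
\[
r(4Kn_0+r)\le5Kr^2,\qquad n\Big(4Kn_0+\frac{4r}\theta\Big)\le\frac{CK\sqrt T}s,\qquad\binom n2\frac4\theta\le\frac{CK\sqrt T}{s}.
\]
Adding the cost of Step 1, we get $R_T\le CK^2\log^2(K\theta)/s^2+CK\sqrt T/s$ for the exhaustive search, and $R_T\le C_\rho K^3\log^2(K\theta)/s^2+CK\sqrt T/s$ for the seeded search.

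Now $K^2\theta/s^2=K\sqrt T/s$. Theorem \ref{thm:upper} follows from $\log^2\theta\le C\theta$. Theorem \ref{thm:poly} follows from $K\log^2\theta\le C(K\log^2K+\theta)$, which one checks separately for $\theta\le K^2$ and $\theta>K^2$. The seeded version only draws random indices, updates counters and sorts one list, whence its running time. \qed

\section{Proof of Theorem \ref{thm:easy}}\label{app:easy}

Fix a node $v$. Let $g_v$ and $b_v$ be the numbers of good and bad queries involving it. Draw $Z_v'$ uniformly among the labels other than $Z_v$, independently of the run. Condition on the labels of all other nodes and on the unordered pair $\{a,a'\}=\{Z_v,Z'_v\}$. The posterior probability $\pi_t$ that $Z_v=a$ is a martingale started at $1/2$. It moves only when $v$ is queried with a node labelled $a$ or $a'$. Let $n_v$ be the number of such queries made until $\pi_t$ leaves $[1/4,3/4]$, including the query that makes it leave.

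Each of these queries involves a node labelled $Z_v'$ with conditional probability at least $1/4$. The expected total number of queries between $v$ and such nodes is $\EE b_v/(K-1)$. Hence $\EE n_v\le4\EE b_v/(K-1)$.

At each of these queries, the conditional probability $y$ of a match lies in $[p/4,1/2]$. The increment of $\pi_t$ therefore has conditional variance
\[
\frac{\pi_t^2(1-\pi_t)^2(p-q)^2}{y(1-y)}\le\frac s2.
\]
By Chebyshev's inequality for the stopped martingale, $\pi_t$ leaves $[1/4,3/4]$ with probability at most $8s\,\EE n_v$. If it does not leave, then $g_v\le n_v$. Thus $\EE[g_v\wedge s^{-1}]\le9\EE n_v$. Summing over $v$ gives
\[
\EE\sum_v(g_v\wedge s^{-1})\le\frac{72R_T}{K-1}.
\]

Let $g$ be the total number of good queries. If fewer than $\sqrt g$ nodes have $g_v\ge1/s$, they span at most $g/2$ pairs, and the other good queries involve a node with $g_v<1/s$. In all cases, $\sum_v(g_v\wedge s^{-1})\ge(g/2)\wedge(\sqrt g/s)$. We may assume that $R_T\le T/4$, so that $g\ge T/2$ with probability at least $1/2$. Then $R_T\ge\frac K{288}\big(\frac T4\wedge\frac{\sqrt{T/2}}s\big)$, which implies the claim. \qed

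\section{Proof of Theorem \ref{thm:main}}\label{app:main}

The proof uses only $q<p\le\rho q$, so we may assume that $\rho\ge2$. We may also assume that the strategy uses only the nodes $1,\dots,2T$. Define the constants
\[
\ell_3=96\log\rho+3,\qquad C_*=2\rho^6e^{2\ell_3},\qquad\gamma=\frac1{200\rho},\qquad c_1=\frac{\gamma e^{-8/\gamma}}{2eC_*},\qquad c_\rho=\frac{c_1^2}{1000},
\]
and set
\[
T=\lfloor c_\rho(K\log K/p)^2\rfloor,\qquad M=\lceil4pT\rceil,\qquad D=c_1K\log K,\qquad\beta=K^{-9/10}.
\]
All inequalities are meant for $K$ large enough in terms of $\rho$. The notations $O(\cdot)$ and $o(\cdot)$ refer to $K\to\infty$, uniformly in $p\le K^{-14}$. Note that $M\le K^2\log^2K/p$.

\subsection{The graph of informative queries}

We decompose each observation using an erasure, as in information percolation \cite{PW}. Each query is declared a \emph{link} with probability $2p$, independently of everything else. A query that is not a link has reward $0$. A link has a Bernoulli reward, with mean $1/2$ if it is good and $q/(2p)$ if it is bad. This does not change the law of the rewards. We tell the strategy which queries are links, which can only help it.

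The expected number of good links is $2p$ times that of good queries. The number of links is binomial with mean $2pT$, so at most $\sqrt M$ links come after the $M$-th one in expectation. We stop the process after $M$ links. It is then enough to show that
\begin{equation}\label{eq:goal}
\EE[\text{number of good links}]=O(K^{6/5}/p).
\end{equation}

Let $G$ be the graph of the links whose rewards have been disclosed. Degrees, neighbours and the symbol $\sim$ refer to $G$, unless stated otherwise. For a link $e$, let $1+\xi_e$ be the likelihood ratio of its reward, under the good law against the bad law. Then $1+\xi_e\in[1/\rho,\rho]$, and $\xi_e$ is centred under the bad law. Queries depend on the labels only through past observations, so the posterior law of the labels is
\begin{equation}\label{eq:post}
\PP(Z=z\mid\text{observations})\ \propto\ \prod_{uv\in G}\big(1+\xi_{uv}\ind{z_u=z_v}\big).
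\end{equation}

\paragraph{Rounds.} In each round, the strategy makes queries until it hits a link $e$. Before disclosing the reward of $e$, we update a graph $G'$ and two sets of nodes $H$ and $U$, all initially empty. We write $U^-$ for the value of $U$ before this update.
\begin{enumerate}[leftmargin=*]
\item Suppose that both ends of $e$ are outside $U^-$. If they are at distance at most $6$ in $G'$, we call $e$ a \emph{closing} link and put both ends in $U$. Otherwise we add $e$ to $G'$.
\item We let $H$ be the set of nodes with degree larger than $D$ in $G+e$.
\item We add to $U$, one at a time and as long as possible, any node that has in $G+e$ a degree larger than $K^{3/2}$, or more than $D$ neighbours in $H$, or more than $K^{2/3}$ neighbours in $U$.
\end{enumerate}
The graph $G'$ has girth at least $8$ and degrees at most $K^{3/2}+1$. It contains every link of $G$ with both ends outside $U^-$.

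\paragraph{Steps and stages.} We split each round into steps, so that only one thing changes at a time. Let $V^0$ be the set of all nodes. We maintain sets $(V^1,V^2,V^3)$, which equal $(H\cup U,U,U)$ at the end of each round. During a round, we bring them up to date by inserting one node per step: first into $V^3$, then into $V^2$, then into $V^1$. The last step discloses the reward of $e$ and adds $e$ to $G$.

\emph{Stage} $\tau$ is the state after $\tau$ steps. The \emph{opening stage} of a round is the stage before its first step. The $\sigma$-field $\F_\tau$ contains the observations up to stage $\tau$ and the description of the next step, but not the reward that this step may disclose. In particular, $e$ and all the updates of a round are known at its opening stage. Formula \eqref{eq:post} holds given $\F_\tau$, also when $\tau$ is a stopping time.

At every stage, $U^-\subset V^j$ for all $j$. The order of the updates ensures that, at every stage and for $j\in\{1,2,3\}$,
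\begin{equation}\label{eq:inv}
\text{a node outside $V^j$ has degree at most $K^{3/2}$ and at most $D_j$ neighbours in $V^{j-1}$,}
\end{equation}
where $D_1=D_2=2D$ and $D_3=K^{2/3}$.

The next lemma says that no strategy can make $G$ locally dense. Set $i_0=\lceil1/(Kp)\rceil$ and $u_0=\lceil K^{3/5}/p\rceil$.

\begin{lem}\label{lem:sparse}
With probability $1-O(1/K)$, the following hold at the end of the process.
\begin{enumerate}[label=(\alph*)]
\item Any $i_0$ nodes span fewer than $12i_0$ links.
\item Any $2u_0$ nodes span at most $101K^{3/5}u_0$ links.
\item There are at most $K^{13}$ closing links, and $|U|<u_0$.
\end{enumerate}
\end{lem}

\subsection{Local posteriors}

At each stage, we define recursively, for every label $b$,
\[
\Lambda_x^j(b)=\prod_{y\sim x}\big(1+\xi_{xy}\,\mu^{j-1}_{y\to x}(b)\big),\qquad
\mu^{j}_{y\to x}(b)=
\begin{cases}
\ind{Z_y=b}&\text{if }y\in V^j,\\[2pt]
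\Lambda^j_{y\setminus x}(b)\big/\sum_a\Lambda^j_{y\setminus x}(a)&\text{otherwise.}
\end{cases}
\]
Here $j\in\{1,2,3\}$ in the first formula and $j\in\{0,1,2\}$ in the second. The product $\Lambda^j_{y\setminus x}$ is $\Lambda_y^j$ without the factor of $x$, if there is one. Every factor lies in $[1/\rho,\rho]$.

For $x\notin V^j$, let $B_x^j$ be the set of endpoints of the non-backtracking paths $x=x_0,x_1,\dots,x_i$ of $G$ such that $x_l\notin V^{j-l}$ for all $l$. These paths have length between $0$ and $j-1$. Thus $B_x^j$ is the set of nodes whose labels are averaged out in the recursion for $\Lambda_x^j$.

\begin{lem}\label{lem:tree}
As long as $x\notin V^j$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The set $B_x^j$ induces a tree in $G$, which is contained in $G'$. Given $\F_\tau$ and the labels outside $B_x^j$, the law of $Z_x$ is proportional to $\Lambda_x^j$.
\item One step changes or creates at most one factor of $\Lambda_x^j$.
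\item A node that is outside $B_x^j$ and adjacent to it at some stage never belongs to $B_x^j$ later.
\end{enumerate}
\end{lem}

\begin{definition}
Let $\ell_1=\ell_2=\frac1{40}\log K$, and recall that $\ell_3$ is a constant. A node $x$ is \emph{$j$-faulty} at a stage if $x\notin V^j$ and $\max_b|\log\Lambda_x^j(b)|>\ell_j$. Let $I$ be the set of nodes that are $j$-faulty for some $j$ at some stage. We order $I$ by the first such stage, then by the smallest such $j$ at that stage, with ties broken arbitrarily.
\end{definition}

Our aim is to show that $I$ is small. We need two tools.

\paragraph{Cancellation between neighbours.} Fix $j\in\{2,3\}$ and $x\notin V^j$. A neighbour $y$ of $x$ is \emph{active} if, at every stage since $xy$ was added to $G$,
\[
y\notin V^{j-1}\qquad\text{and}\qquad\max_b\mu^{j-1}_{y\to x}(b)\le\beta/\rho^4.
\]
When $y\notin V^{j-1}$, the second condition holds unless $y$ is $(j-1)$-faulty, since $\rho^2K^{-19/20}\le\beta/\rho^4$.

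We define a stopped message $\hat\mu_y$. It is $0$ if $y$ has never been active. Otherwise it follows $\mu^{j-1}_{y\to x}$ until it is frozen. This happens at the last stage before $y$ enters $V^{j-1}$, or at the first stage where the second condition fails, whichever comes first. By Lemma \ref{lem:tree}(b), one step multiplies this message by at most $\rho^4$. Hence $\hat\mu_y(b)\le\beta$ at all stages.

Let $P_x$ denote the probability that $x$ receives at least one link. Note that $\sum_xP_x\le2M$.

\begin{lem}\label{lem:cancel}
With probability at least $1-K^{-7}P_x$, there is no stage at which
\[
x\notin V^j,\qquad\max_b\Lambda_x^j(b)\le K\qquad\text{and}\qquad\max_b\Big|\sum_{y\sim x}\xi_{xy}\hat\mu_y(b)\Big|>1.
\]
\end{lem}

\paragraph{Unpredictability of labels.} At an opening stage, consider a node $y\notin U^-$ and another node $x$. Let $\nu_{y\to x}$ be the probability vector proportional to $\Lambda^1_{y\setminus x}$. Define the \emph{score}
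\[
\chi_b(y,x)=\big(\ind{Z_y=b}+\nu_{y\to x}(b)\big)\,\mathbf 1\Big\{\max_a|\log\Lambda^3_{y\setminus x}(a)|\le\ell_3+\log\rho\Big\}\in[0,2].
\]
We also allow $x=\varnothing$, in which case no factor is removed. The last indicator equals $1$ unless $y$ is $3$-faulty at that stage.

\begin{lem}\label{lem:fresh}
Let $\tau_1\le\tau_2\le\cdots$ be opening stages that are stopping times of $(\F_\tau)$. Let $y_1,y_2,\dots$ be distinct nodes, where $y_i$ is $\F_{\tau_i}$-measurable and outside $U^-$ at stage $\tau_i$. Assume one of the following, where $G'$ is taken after the update of the round opened at $\tau_i$.
\begin{enumerate}[label=(\alph*)]
\item The node $x$ is fixed, and $xy_i\in G'$ for each $i$.
\item $x=\varnothing$, and each $y_i$ is at distance more than $5$ in $G'$ from $y_1,\dots,y_{i-1}$.
\end{enumerate}
Fix a label $b$, and let $\chi_i$ be the score $\chi_b(y_i,x)$ at stage $\tau_i$. Then $\EE[\chi_i\mid\F_{\tau_i},\chi_1,\dots,\chi_{i-1}]\le C_*/K$.
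\end{lem}

\subsection{Bound on the number of faulty nodes}

The \emph{$j$-list} of $x$ consists of its neighbours in $V^{j-1}$, recorded as long as $x\notin V^j$. By \eqref{eq:inv}, it has at most $D_j$ entries. An entry is \emph{old} if it belongs to $U^-$ in the round where it joins the list, and \emph{new} otherwise. An old entry can join only through the link created in that round, because $U^-\subset V^{j-1}$. A new entry is adjacent to $x$ in $G'$, because a closing link would have put $x$ in $V^j$. The score of a new entry $y$ is $\chi_b(y,x)$, evaluated at the opening stage of the round where it joins.

Let $k_1=k_2=\gamma\log K$ and $k_3=24$. A node $x$ is \emph{unlucky} if one of the following happens.
\begin{enumerate}[label=(U\arabic*)]
\item A stage as in Lemma \ref{lem:cancel} exists, for $j=2$ or $j=3$.
\item For some $j$ and $b$, the scores of the new entries of its $j$-list sum to at least $2k_j$.
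\item For some $b$, it has at least $24$ links to nodes that, when the link was queried, already belonged to $U$ and were among its first $K^{-1/3}/p$ members with label $b$.
\end{enumerate}

\begin{lem}\label{lem:unlucky}
With probability $1-O(K^{-2})$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item Fewer than $i_0/2$ nodes are unlucky.
\item For each $b$, at most $4C_*|U|/K+K^9$ nodes with label $b$ enter $U$ without being $3$-faulty at the opening stage of the round where they enter.
\end{enumerate}
\end{lem}

The next lemma is deterministic.

\begin{lem}\label{lem:spread}
Let $x\in I$ be a node that is not unlucky. Suppose that, in the round whose step first makes $x$ faulty, $U^-$ contains at most $K^{-1/3}/p$ nodes of each label. Then $x$ has at least $24$ neighbours that precede it in $I$.
\end{lem}

Let $\mathcal E$ be the event on which the conclusions of Lemmas \ref{lem:sparse} and \ref{lem:unlucky} hold, so that $\PP(\mathcal E^c)=O(1/K)$. We claim that $|I|<i_0$ on $\mathcal E$.

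Suppose not. Let $x$ be one of the first $i_0$ nodes of $I$, and consider the round in which it first becomes faulty. The nodes of $U^-$ that were $3$-faulty when they entered precede $x$. So the number of nodes of $U^-$ with a given label is at most
\[
4C_*u_0/K+K^9+i_0\le K^{-1/3}/p.
\]
By Lemma \ref{lem:spread}, more than half of the first $i_0$ nodes of $I$ have at least $24$ neighbours that precede them. These $i_0$ nodes then span more than $12i_0$ links, which contradicts Lemma \ref{lem:sparse}(a). This proves the claim.

\subsection{Bound on the number of good links}

On $\mathcal E$, we have $|U\cup I|\le2u_0$. By Lemma \ref{lem:sparse}, the links that are closing or have both ends in $U\cup I$ number at most $K^{13}+101K^{3/5}u_0=O(K^{6/5}/p)$.

Every other link $xy$ is not closing and has an end, say $y$, which at the opening stage $\tau$ of its round is outside $U^-$ and not $3$-faulty. For a link that is not closing and has $y\notin U^-$, the node $x$ is outside $B_y^3$ at stage $\tau$. By Lemma \ref{lem:tree}(a),
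\[
\PP\big(Z_x=Z_y\text{ and $y$ is not $3$-faulty at stage $\tau$}\mid\F_\tau\big)\le e^{2\ell_3}/K.
\]
Summing over the rounds and over the two ends, we obtain
\[
\EE[\text{number of good links}]\le O(K^{6/5}/p)+2Me^{2\ell_3}/K+M\,\PP(\mathcal E^c)=O(K^{6/5}/p).
\]
This is \eqref{eq:goal}. The expected number of good queries is therefore $O(K^{6/5}/p^2)$, which is at most $K^{5/4}/p^2$ for large $K$. \qed

\section{Proofs of auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:core}}

\emph{Exhaustive search.} Among $Kr$ nodes, some $r$ share a label, and their pairs have mean reward $p$. In a set of $r$ nodes that is not a core, at most a fraction $0.9$ of the pairs are good, so the average mean reward is at most $p-(p-q)/10$. Apply \eqref{eq:bern} given the labels, with $n=\binom r2\ge r^2/4$ and $\delta=(p-q)/20$, to each of the at most $(eK)^r$ subsets. The search fails with probability at most $2(eK)^re^{-r^2s/4800}$, which is at most $1/\theta$ when $C_0$ is large.

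\emph{Seeded search.} Let $a$ be the label of the first node, and let $\bar p=q+(p-q)/K$. Finding its $n_1$ matches takes $n_1/\bar p$ queries in expectation. Their labels are independent. Each equals $a$ with probability $p/(K\bar p)$, and any other given label with probability $q/(K\bar p)$. Given its own label and $a$, the number of matches of a candidate is thus binomial, with $n_1$ trials and parameter
\[
q+\frac{(p-q)p}{K\bar p}\quad\text{if its label is $a$},\qquad\qquad q+\frac{(p-q)q}{K\bar p}\quad\text{otherwise}.
\]
These parameters are at most $p$ and differ by at least $s/K$. By \eqref{eq:bern} with $\delta=s/(2K)$, a candidate falls on the wrong side of their midpoint with probability at most $2/(K\theta)$. By Markov's inequality, more than $0.1r$ candidates do so with probability at most $80/\theta$. Moreover, at least $2r$ candidates have label $a$, except with probability $e^{-r/2}\le1/\theta$. Outside these two events, the $r$ selected candidates are all above the midpoint, and at most $0.1r$ of them have a label other than $a$.

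The expected number of queries is $n_1/\bar p+4Krn_1$. Under Assumption \ref{hyp:rho}, $p$, $\bar p$ and $s$ are of the same order, which gives the stated bound. \qed

\subsection{Proof of Lemma \ref{lem:recruit}}

Against a uniformly chosen node of $A$, a candidate with the majority label has mean reward at least $q+0.9(p-q)$. An outsider has mean reward at most $q+0.1(p-q)$. By \eqref{eq:bern}, the test made after $l$ queries errs with probability at most $2e^{-ls/20}$. Summing over the tests, a candidate with the majority label is accepted with probability at least $1/2$. An outsider is accepted with probability at most $2e^{-rs/20}\le1/(K\theta)$, and its expected number of queries is at most
\[
n_0+\sum_{i\ge0}2^{i+1}n_0\cdot2e^{-5\cdot2^i}\le2n_0.
\]
Given the labels in $A$, the candidates are independent and identically distributed. Each is accepted with probability at least $1/(2K)$, and causes at most $2n_0+w/K$ bad queries in expectation. The two claims follow from Bayes' formula and Wald's identity. \qed

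\subsection{Proof of Lemma \ref{lem:sparse}}

Number the nodes in the order in which they receive their first link. At most $2M$ numbers are used. Fix two sets of numbers, possibly equal, with sizes $a\le b$ and $i_0\le b\le2M$. At most $2b$ links between them are the first link of one of their ends. The other links come from queries made when both ends were already numbered. There are at most $ab$ such queries, and each is a link with conditional probability $2p$. There are at most $(2eM/b)^{2b}\le K^{7b}$ choices for the two sets. By \eqref{eq:chern}, the probability that some such sets are joined by at least $2b+k$ links is at most
\[
K^{7b}\,(2epab/k)^k.
\]
Let $h_0=\lceil2M/D\rceil$, so that $|H|\le h_0$. We take $(a,b,k)$ equal to
\[
(i_0,\,i_0,\,10i_0),\qquad(2u_0,\,2u_0,\,100K^{3/5}u_0),\qquad(u_0,\,h_0,\,u_0D/10).
\]
The ratio $2epab/k$ is at most $2/K$ in the first case, and at most $1/2$ in the other two. For the third case, this uses $ph_0/D\le9c_\rho/c_1^2$. In the last two cases we also have $b\log K=o(k)$. So all three probabilities are at most $K^{-2}$. This proves (a) and (b). It also shows that any $u_0$ nodes are joined to $H$ by at most $u_0D/8$ links.

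At most $2MK^9$ pairs are at distance at most $6$ in the final graph $G'$. Each pair is queried at most once, so the expected number of closing links is at most $4pMK^9\le K^{12}$. By Markov's inequality, there are at most $K^{13}$ of them with probability at least $1-1/K$.

On these events, suppose that $|U|\ge u_0$, and sort the first $u_0$ members of $U$ by their reason for entering.
\begin{itemize}
\item At most $2K^{13}=o(u_0)$ are ends of closing links.
\item At most $2M/K^{3/2}=o(u_0)$ have degree larger than $K^{3/2}$.
\item At most $u_0/4$ have more than $D$ neighbours in $H$, since each link is counted at most twice.
\item At most $101K^{3/5}u_0/K^{2/3}=o(u_0)$ have more than $K^{2/3}$ neighbours among the earlier members, by (b).
\end{itemize}
The total is smaller than $u_0$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:tree}}

(a) The nodes of $B_x^j$ are outside $U^-$, so the links between them are in $G'$. They are within distance $2$ of $x$, and $G'$ has girth at least $8$, so they induce a tree, which we root at $x$. Consider a node at depth $i$. Each of its neighbours other than its parent is either outside $V^{j-i-1}$ and is a child, or belongs to $V^{j-i-1}$ and is outside the tree. By \eqref{eq:post}, the recursion defining $\Lambda_x^j$ is then the computation of the marginal of $Z_x$ by summing out the tree from its leaves, given the labels outside it.

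(b) Inserting a node into some $V^i$ affects the recursion only if this node is in the tree, and then only in its own branch. Adding a link affects the recursion only through the ends of this link that are in the tree. If both ends were in the tree, the link would be closing. Its ends would then have been inserted into $V^1$, $V^2$ and $V^3$ earlier in the round, a contradiction.

(c) Suppose that $y$ is outside the tree and adjacent to a node at depth $i$, so that $y\in V^{j-i-1}$. Suppose that $y$ belongs to the tree at a later stage. Then $y$ is outside $U^-$ at both stages, so the two corresponding paths from $x$ to $y$ lie in $G'$. They have length at most $3$, hence they coincide. Thus $y$ has depth $i+1$ and is outside $V^{j-i-1}$ at the later stage. This is impossible, since $V^{j-i-1}$ only grows. \qed

\subsection{Proof of Lemma \ref{lem:cancel}}

We stop all processes just before $x$ enters $V^j$. Let $\PP^x$ be the law of the run when the rewards of the links at $x$ are drawn from the bad law, whatever the labels. Under $\PP^x$, formula \eqref{eq:post} holds without the links at $x$.

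Let $\mathcal H_\tau$ be generated by $\F_\tau$ and by the labels of the nodes that have been outside $B_x^j$ and adjacent to it at some stage up to $\tau$. This is a filtration. By Lemma \ref{lem:tree}(c), it reveals no label in the current tree. It does reveal all the labels adjacent to that tree. Hence, under $\PP^x$ and given $\mathcal H_\tau$, the label $Z_x$ is uniform, the label of each neighbour $y$ of $x$ has law $\mu^{j-1}_{y\to x}$, and these labels are independent. This has two consequences.

First, the density of $\PP$ with respect to $\PP^x$ on $\mathcal H_\tau$ is
\begin{equation}\label{eq:density}
\EE^x\Big[\prod_{y\sim x}\big(1+\xi_{xy}\ind{Z_y=Z_x}\big)\,\Big|\,\mathcal H_\tau\Big]=\frac1K\sum_b\Lambda_x^j(b).
\end{equation}

Second, once $xy$ is in $G$, the message $\mu^{j-1}_{y\to x}(b)=\PP^x(Z_y=b\mid\mathcal H_\tau)$ is a $\PP^x$-martingale. Since $\F_\tau$ announces the next step, the message is frozen at a stopping time, so $\hat\mu_y(b)$ is a martingale too. At the step that adds $xy$ to $G$, the value $\hat\mu_y(b)$ is a function of the past and of the labels, and $\xi_{xy}$ is centred given these.

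Let $\lambda=K^{1/10}$, and fix a label $b$ and a sign. By Lemma \ref{lem:tree}(b), one step changes or creates at most one factor of
\[
W_\tau=\prod_{y\sim x}\big(1\pm\lambda\,\xi_{xy}\hat\mu_y(b)\big).
\]
So $W$ is a positive $\PP^x$-martingale, equal to $1$ until $x$ receives a link. Using $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, together with \eqref{eq:inv}, we get
\[
\log W_\tau\ \ge\ \pm\lambda\sum_{y\sim x}\xi_{xy}\hat\mu_y(b)-\lambda^2\rho^2\beta^2K^{3/2}\ \ge\ \pm\lambda\sum_{y\sim x}\xi_{xy}\hat\mu_y(b)-1.
\]
The laws $\PP$ and $\PP^x$ agree until the first link of $x$ is announced. Apply the maximal inequality for positive martingales from that stage on, and take a union bound over labels and signs. A stage as in the lemma exists with $\PP^x$-probability at most $2Ke^{1-\lambda}P_x$. At the first such stage, the density \eqref{eq:density} is at most $K$. The $\PP$-probability is therefore at most $2K^2e^{1-\lambda}P_x\le K^{-7}P_x$. \qed

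\subsection{Proof of Lemma \ref{lem:fresh}}

Write $y=y_i$, and work at stage $\tau_i$. Let $B$ be the tree $B_y^3$, without the branch of $x$ if $x$ is a child of $y$. Let $\mathcal G$ be generated by $\F_{\tau_i}$ and the labels outside $B$. The vector $\Lambda^3_{y\setminus x}$ is $\mathcal G$-measurable. As in Lemma \ref{lem:tree}(a), the law of $Z_y$ given $\mathcal G$ is proportional to this vector, multiplied by the factor $1+\xi_{xy}\ind{Z_x=\cdot}$ if $x\sim y$. When the indicator in the score equals $1$, we thus have $\PP(Z_y=b\mid\mathcal G)\le\rho^4e^{2\ell_3}/K$. Moreover, by \eqref{eq:post},
\[
\nu_{y\to x}(b)\le\rho^2\,\PP\big(Z_y=b\mid\F_{\tau_i},(Z_v)_{v\ne y}\big).
\]
The tower property gives $\EE[\chi_i\mid\mathcal G]\le(1+\rho^2)\rho^4e^{2\ell_3}/K\le C_*/K$.

It remains to check that $\chi_l$ is $\mathcal G$-measurable for $l<i$. Besides $\F_{\tau_l}$, this score depends on the labels of two kinds of nodes. The first kind belong to $U^-$ at stage $\tau_l$, and so are not in $B$. The second kind are reached from $y_l$ by a path of $G'$ with length at most $3$ that avoids the link $xy_l$. Every node of $B$ is reached from $y_i$ by a path of $G'$ with length at most $2$ that avoids the link $xy_i$. In case (b), two such paths cannot meet, by assumption. In case (a), neither path visits $x$, since $G'$ has girth at least $8$. If they met, they would form with $xy_l$ and $xy_i$ a cycle of length at most $7$, which is again impossible. \qed

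\subsection{Proof of Lemma \ref{lem:unlucky}}

(a) Fix $x$. By Lemma \ref{lem:cancel}, (U1) has probability at most $2K^{-7}P_x$.

For (U2), the nodes that join a list during a round are known at its opening stage, so Lemma \ref{lem:fresh}(a) applies to the new entries. Condition on the announcement of the first link of $x$, and apply \eqref{eq:chern} to the halved scores. For given $j$ and $b$, the probability is at most $(eC_*D_j/(Kk_j))^{k_j}$. This equals $K^{-8}$ for $j\le2$, by the choice of $c_1$, and is $O(K^{-8})$ for $j=3$. So (U2) has probability $O(K^{-7})P_x$.

For (U3), condition on all the labels and fix $b$. At most $K^{-1/3}/p$ queries are concerned, and whether a query is concerned is determined before we learn whether it is a link. At least $23$ of them must be links that come after the first link of $x$. By \eqref{eq:chern}, this has conditional probability $O(K^{-23/3})$. So (U3) has probability $O(K^{-20/3})P_x$.

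The expected number of unlucky nodes is therefore at most $2MK^{-6}\le i_0/K^2$. Markov's inequality concludes.

(b) Put each node that enters $U$ in the first class containing no node within distance $5$ of it in the current graph $G'$. At most $(K^{3/2}+2)^5\le K^8$ classes are used. Lemma \ref{lem:fresh}(b) applies to each class and each label. Since $e^u\le1+4u$ on $[0,2]$, the process $\exp\big(\sum_{l\le i}(\chi_l-4C_*/K)\big)$ is a supermartingale. With probability at least $1-K^9e^{-K}$, none of these processes ever exceeds $e^K$. Summing over the classes, the total score for each label $b$ is then at most $4C_*|U|/K+K^9$. Each node counted in (b) has a score of at least $1$. \qed

\subsection{Proof of Lemma \ref{lem:spread}}

Let $\tau$ be the first stage at which $x$ is faulty, and $j$ the smallest level at which it is faulty then. Suppose that fewer than $24$ neighbours precede $x$ in $I$, and call the other neighbours \emph{sound}. A sound neighbour is not faulty before stage $\tau$, nor $(j-1)$-faulty at stage $\tau$. Hence the indicator in the score of a sound new entry equals $1$. If $j\ge2$, a sound neighbour is also active as long as it is outside $V^{j-1}$.

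Fix a label $b$. In $\Lambda_x^j(b)$, the factor of an entry of the $j$-list equals $1$ unless this entry has label $b$. Since (U3) does not occur, the assumption on $U^-$ shows that fewer than $24$ old entries have label $b$. Since (U2) does not occur, fewer than $2k_j$ sound new entries have label $b$. Together, the entries and the unsound neighbours thus contribute at most
\begin{equation}\label{eq:visible}
(2k_j+48)\log\rho
\end{equation}
to $|\log\Lambda_x^j(b)|$. If $j=1$, all neighbours are entries, and \eqref{eq:visible} is at most $\ell_1$. This contradicts that $x$ is $1$-faulty.

Now let $j\ge2$. The remaining neighbours form the set $\mathcal A$ of sound neighbours outside $V^{j-1}$. They are active, so their contribution differs from $\sum_{y\in\mathcal A}\xi_{xy}\hat\mu_y(b)$ by at most $\rho^2\beta^2K^{3/2}\le1$. The node $x$ is not faulty at stage $\tau-1$, so Lemma \ref{lem:tree}(b) gives $\max_a\Lambda_x^j(a)\le\rho^2e^{\ell_j}\le K$ at stage $\tau$. Since (U1) does not occur, the sum of $\xi_{xy}\hat\mu_y(b)$ over all neighbours is at most $1$ in absolute value. Therefore
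\[
|\log\Lambda_x^j(b)|\le(2k_j+48)\log\rho+2+\rho\sum_{y\sim x,\ y\notin\mathcal A}\hat\mu_y(b).
\]

If $j=3$, the last term is at most $\rho\beta(K^{2/3}+24)\le1$, by \eqref{eq:inv}. So $|\log\Lambda_x^3(b)|\le96\log\rho+3=\ell_3$.

If $j=2$, consider a sound entry $y$ with $\hat\mu_y\ne0$. It was active until it entered $V^1$, so it is a new entry. No link is added to $G$ between the opening stage of that round and this insertion. Hence $\hat\mu_y(b)$ equals $\nu_{y\to x}(b)$ at that opening stage, and is at most the score of $y$. Since (U2) does not occur, the last term is at most $\rho(2k_2+24\beta)$. So
\[
|\log\Lambda_x^2(b)|\le4\rho\gamma\log K+O(1)=\tfrac1{50}\log K+O(1)\le\ell_2.
\]
In both cases the bound holds for every $b$, which contradicts that $x$ is $j$-faulty. \qed

\end{document}
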